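\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\Sum}{\mathsf{S}}
\newcommand{\Max}{\mathsf{M}}
\newcommand{\eps}{\varepsilon}

\title{The fluctuation exponent of a directed polymer\\ on a high-dimensional diamond lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the strong disorder phase of a directed polymer on the diamond lattice with $b$ branches and $s$ segments, where the bonds carry i.i.d.\ weights with a log-concave density. We determine the fluctuation exponent of the ground state energy, to two orders, as the effective dimension $\log b/\log s$ becomes large:
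\[
\chi=\frac{\kappa_s}{\log s}\bigg(\frac1{\log b}-\big(s-1+o(1)\big)\frac{\log\log b}{(\log b)^2}\bigg).
\]
The constant $\kappa_s>0$ does not depend on the weights. It is the eigenvalue of a nonlinear convolution equation and can be computed from a recursion for polynomials. The same expansion holds for the free energy whenever its variance is unbounded. For Gaussian weights this includes every temperature at which the quenched and annealed free energies differ. If the branching number $b_k$ increases regularly with the generation $k$, the ground state fluctuations are bounded exactly when $\sum_k1/\log b_k<\infty$. We find their order of growth along an infinite nested family of scalings at this border.
\end{abstract}

\section{Introduction}

\subsection{Preliminary discussion}

A \textit{directed polymer in a random environment} is a random path that is rewarded for visiting the favorable parts of a disordered medium. When the disorder is strong, the free energy of a polymer of length $N$ is expected to fluctuate on a scale $N^{\chi}$. Here $\chi$ is the growth exponent of the Kardar--Parisi--Zhang class, and it should depend only on the geometry of the lattice. On $\Z^+\times\Z^d$ even its qualitative behavior for large $d$ has been debated for decades. Some analytic approximations point to a finite upper critical dimension~\cite{KS}, whereas real-space schemes and simulations suggest a decay like $1/d$~\cite{CGMMP,Oliveira}. The model with $d=\infty$ is the polymer on a tree~\cite{DS}, for which $\chi=0$. Cook and Derrida~\cite{CD2} expanded the free energy around this case.

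Derrida and Griffiths~\cite{DG} posed the problem of finding $\chi$ on \textit{diamond lattices}, where the renormalization map is exact and the dimension is a free parameter; see also~\cite{CD1}. They gave a formal expansion around the one-dimensional chain. For high dimension, Monthus and Garel~\cite{MG} argued that $\chi\to0$, and their numerical values decrease slowly with the branching number. On the rigorous side, Lacoin and Moreno~\cite{LM} obtained a power-law lower bound on the variance, for site disorder, when there are fewer branches than segments. The articles~\cite{ACK,AC,Clark} describe the onset of disorder as the temperature diverges with the system size. In that regime the variance of the partition function obeys a closed scalar recursion, which Alberts and Clark~\cite{AC} used to locate its blow-up. Beyond the blow-up the relevant variable is the logarithm of the partition function, whose variance obeys no such recursion.

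This article treats the strong disorder phase at the high-dimensional end of the family. We identify the first two terms of the $1/d$ expansion of $\chi$, the second of which contains a logarithm.

\subsection{The model and main results}

Fix an integer $s\ge2$. Given $b\geq 2$, the diamond graphs are built as follows:
\begin{itemize}
\item $D_0$ is a single edge.
\item $D_{n+1}$ consists of $b$ parallel branches, each made of $s$ copies of $D_n$ in series.
\end{itemize}
Let $\Gamma_n$ be the set of directed paths across $D_n$. Each path has $s^n$ of the $(bs)^n$ edges, so $d=\log b/\log s$ plays the role of the transverse dimension.

Attach i.i.d.\ variables $\omega_a$ to the edges. \textit{We assume throughout that they have a log-concave density.} Gaussian, exponential and uniform weights are examples. Put $H(p)=\sum_{a\in p}\omega_a$, and define the ground state energy and the partition function by
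\[
X_n:=\max_{p\in\Gamma_n}H(p),\qquad Z_n(\beta):=\frac1{|\Gamma_n|}\sum_{p\in\Gamma_n}e^{\beta H(p)}.
\]
With superscripts denoting independent copies,
\begin{equation}\label{Rec}
X_{n+1}\overset{d}{=}\max_{1\le i\le b}\sum_{j=1}^sX_n^{(i,j)},\qquad
Z_{n+1}\overset{d}{=}\frac1b\sum_{i=1}^b\prod_{j=1}^sZ_n^{(i,j)}.
\end{equation}
We write $\sd$ for the standard deviation, and $f^{*s}$ for the $s$-fold convolution of a function $f$ on $[0,\infty)$.

\begin{definition}\label{DefKappa}
Define polynomials on $[0,\infty)$ by $P_0=1$ and $P_{k+1}(x)=P_k^{*s}(1+x)$, and set
\[
a_k:=\frac{P_k'(0)}{P_k(0)},\qquad \kappa_s:=\lim_{k\to\infty}\frac{a_k}{k}.
\]
For large $b$ we also put
\[
\ell_b:=\log b+(s-1)\log\log b,\qquad \eps_b:=\frac{\log\log\ell_b}{\ell_b^2}.
\]
\end{definition}

Lemma~\ref{LemEigen} shows that the limit $\kappa_s$ exists and is positive. The next theorem is our main result.

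\begin{theorem}[Expansion of the exponent]\label{ThmMain}
There are constants $b_*$ and $C$, depending only on $s$, such that for all $b\ge b_*$
\begin{equation}\label{Main}
\limsup_{n\to\infty}\bigg|\frac{\log\sd(X_n)}{n}-\frac{\kappa_s}{\ell_b}\bigg|\le C\eps_b .
\end{equation}
Hence, uniformly in the law of the weights, every limit point $\chi$ of $\log\sd(X_n)/\log(s^n)$ satisfies
\begin{equation}\label{Expansion}
\chi=\frac{\kappa_s}{\log s}\bigg(\frac1{\log b}-(s-1)\frac{\log\log b}{(\log b)^2}\bigg)+O\bigg(\frac{\log\log\log b}{(\log b)^2}\bigg).
\end{equation}
\end{theorem}

In terms of the dimension, $\chi\sim\kappa_s(\log s)^{-2}d^{-1}$, with a correction of order $d^{-2}\log d$. In particular, $\chi$ has no asymptotic expansion in powers of $1/d$.

\begin{remark}
For $s=2$ the first five increments $a_{k+1}-a_k$ are approximately $1$, $0.615$, $0.501$, $0.452$ and $0.428$, which suggests $\kappa_2\approx0.4$. With this value $\kappa_2/(\ell_b\log2)\approx0.13$ at $b=24$, the largest branching number in~\cite[Table I]{MG}, where the measured exponent is $0.123$. These numbers play no part in the proofs.
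\end{remark}

Let $p(\beta):=\lim_ns^{-n}\E[\log Z_n(\beta)]$ be the quenched free energy. The limit exists because the sequence increases, by~\eqref{Rec} and Jensen's inequality.

\begin{theorem}[Positive temperature]\label{ThmTemp}
The constants $b_*$ and $C$ can be chosen so that the following holds for $b\ge b_*$.
\begin{enumerate}[(i)]
\item For each $\beta>0$, either $\Var(\log Z_n(\beta))$ is bounded in $n$, or~\eqref{Main} holds with $\log Z_n(\beta)$ in place of $X_n$. The second alternative holds for all large $\beta$.
\item For standard Gaussian weights, the second alternative holds whenever $p(\beta)<\beta^2/2$.
\end{enumerate}
\end{theorem}

Our estimates apply to one generation at a time, so they also locate the point at which fluctuations become bounded, as on a tree. Let $D_n$ now consist of $b_n$ branches, each made of $s$ copies of $D_{n-1}$.

\begin{theorem}[The border of bounded fluctuations]\label{ThmBorder}
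Suppose that $b_k$ is nondecreasing, tends to infinity, and satisfies $\log b_{k+1}-\log b_k=O(\sqrt{\log b_k})$. Then, with sums restricted to $b_k\ge b_*$,
\[
\log\sd(X_n)=\sum_{k\le n}\frac{\kappa_s}{\ell_{b_k}}+O\Big(1+\sum_{k\le n}\eps_{b_k}\Big).
\]
In particular, $\Var(X_n)$ is bounded if $\sum_k1/\log b_k<\infty$ and tends to infinity otherwise.
\end{theorem}

For example, let $\log^m$ be the $m$-fold composition of the logarithm, with $\log^0k=k$. For every $m\ge0$ and $\gamma>0$,
\[
b_k=\Big\lceil\exp\Big\{\gamma\prod_{j=0}^m\log^jk\Big\}\Big\rceil\ \text{ for large }k
\qquad\Longrightarrow\qquad
\sd(X_n)\asymp(\log^mn)^{\kappa_s/\gamma}.
\]
The same constant $\kappa_s$ thus governs every level of this nested family.

The mechanism behind these results is the following. The maximum of many variables is nearly Gumbel, so in suitable units its density decays like $e^{-t}$. The next maximum probes a sum of $s$ such variables at a distance $\ell\approx\log b$ into its tail. It is therefore sensitive to a slowly varying correction of the form $e^{-t}g(t/\ell)$. Matching tail probabilities gives $\ell^{s-1}e^{-\ell}\asymp1/b$, which is the source of the $\log\log b$ term. One generation replaces $g$ by $g^{*s}(1+\cdot)$. If
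\begin{equation}\label{Eigen}
g^{*s}(1+x)=\Lambda e^{\kappa x}g(x),\qquad x\ge0,
\end{equation}
then the shape of the tail is reproduced, while its rate drops from $1$ to $1-\kappa/\ell$.

The operation ``add, shift and truncate'' in~\eqref{Eigen} resembles the Derrida--Retaux recursion~\cite{DR}. The use of an exponential tail modulated over a logarithmic distance goes back to Brunet and Derrida~\cite{BD}. To turn the picture into a proof we compare the true distributions with explicit trial distributions in the dispersive order, using a theorem of Lewis and Thompson~\cite{LT}. This is where log-concavity is needed. The method relies on the hierarchical structure and says nothing about $\Z^+\times\Z^d$. We also do not address convergence of the exponent for fixed $b$, which is why Theorem~\ref{ThmMain} is stated for all limit points.

Section~\ref{SecEigen} solves~\eqref{Eigen}. Section~\ref{SecVar} contains the comparison argument and the proofs of Theorems~\ref{ThmMain} and~\ref{ThmBorder}. Theorem~\ref{ThmTemp} is proved in Section~\ref{SecTemp}.

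\section{The eigenvalue problem}\label{SecEigen}

We will repeatedly use Pr\'ekopa's theorem~\cite{Prekopa} that marginals, and hence convolutions, of log-concave functions are log-concave. The following lemma collects what we need about~\eqref{Eigen}.

\begin{lemma}\label{LemEigen}
Equation~\eqref{Eigen} has a solution $g(x)=\exp\{-\int_0^x\alpha\}$, with constants $\Lambda>0$ and $\kappa$, such that:
\begin{enumerate}[(i)]
\item $\alpha$ is Lipschitz, $\alpha(0)=0$, and
\begin{equation}\label{Alpha}
0\le\alpha'(x)\le(s-1)\min(3,1/x)\quad\text{for a.e. }x>0.
\end{equation}
Moreover, $B:=-\log g^{*s}$ satisfies $0\le B''\le6(s-1)$ on $[\frac12,\infty)$.
\item $\kappa>0$.
\item $0\le a_k-\kappa k\le(s-1)\big(2+\log(3k+3)\big)$ for $k\ge1$. In particular, $\kappa=\kappa_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\mathcal C$ be the set of Lipschitz functions on $[0,\infty)$ that vanish at $0$ and satisfy~\eqref{Alpha}. It is convex, and compact for locally uniform convergence. Given $\alpha\in\mathcal C$, define $g$ and $B$ as in the statement. Then
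\[
g^{*s}(y)=y^{s-1}\int\prod_{i=1}^sg(yp_i)\,dp_1\cdots dp_{s-1},
\]
where the integral is over $p_i\ge0$ with $\sum_ip_i=1$. Let $\E_y$ refer to the probability density on this simplex that is proportional to the integrand. Dominated convergence allows us to differentiate twice:
\begin{align}
B'(y)&=-\frac{s-1}y+\E_y\Big[\sum_ip_i\alpha(yp_i)\Big],\label{BOne}\\
B''(y)&=\frac{s-1}{y^2}+\E_y\Big[\sum_ip_i^2\alpha'(yp_i)\Big]-\Var_y\Big(\sum_ip_i\alpha(yp_i)\Big).\label{BTwo}
\end{align}
Also $B''\ge0$, because $g^{*s}$ is log-concave.

The law of $(p_i)$ is log-concave and exchangeable, and this implies $\E_y[\sum_ip_i^2]\le\frac23$. Indeed, for $s=2$ the variable $p_1$ is symmetric and unimodal on $[0,1]$, so its variance is at most $\frac1{12}$. For $s\ge3$ we use that a nonnegative log-concave variable has second moment at most twice its squared mean~\cite{BP}, which gives $\E_y[p_1^2]\le2/s^2$.

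Inserting the two bounds in~\eqref{Alpha} into~\eqref{BTwo}, we obtain
\[
0\le B''(y)\le(s-1)\Big(\frac1{y^2}+\min\Big(2,\frac1y\Big)\Big).
\]
This is at most $6(s-1)$ for $y\ge\frac12$. At $y=1+x$ it is at most $(s-1)\min(3,1/x)$, since $x(x+2)\le(x+1)^2$. Therefore $\alpha\mapsto B'(1+\cdot)-B'(1)$ maps $\mathcal C$ into itself, and it is continuous by~\eqref{BOne}. The Schauder--Tychonoff theorem provides a fixed point. With $\kappa:=-B'(1)$ it satisfies
\begin{equation}\label{BAlpha}
B'(1+x)=\alpha(x)-\kappa,\qquad x\ge0,
\end{equation}
which integrates to~\eqref{Eigen}. We note for later use that
\begin{equation}\label{AlphaLog}
\alpha(x)\le(s-1)\big(1+\log(3x)\big),\qquad x\ge\tfrac13.
\end{equation}

\noindent(ii) For $\theta>-\alpha(\infty)$, let $m(\theta)$ be the mean of the density proportional to $e^{-\theta x}g(x)$. The function $m$ decreases continuously from $\infty$ to $0$, so we may choose $\theta$ with $m(\theta)=1/(s-1)$. Let $S$ be a sum of $s$ independent variables with this density. By~\eqref{Eigen}, the conditional density of $S-1$ given $S>1$ is proportional to $e^{-(\theta-\kappa)x}g(x)$. Hence
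\[
m(\theta-\kappa)=\E[S-1\mid S>1]>\E[S]-1=m(\theta),
\]
and so $\kappa>0$.

\medskip
\noindent(iii) Write $Tf=f^{*s}(1+\cdot)$, and write $f_1\le_{lr}f_2$ when $f_2/f_1$ is nondecreasing. Up to a constant factor, $T$ commutes with multiplication by $e^{cx}$. Convolution preserves the likelihood ratio order $\le_{lr}$ among log-concave densities~\cite[Theorem 1.C.9]{SS}. The functions below are log-concave and become integrable after an exponential tilt, so $T$ preserves $\le_{lr}$ among them.

From $g\le_{lr}1$ we get $e^{\kappa kx}g\le_{lr}P_k$. Comparing logarithmic derivatives at $0$ gives $a_k\ge\kappa k$.

For the other direction, let $K>1$ and define
\begin{equation}\label{GK}
g_K(x):=\exp\Big\{-\int_0^x\alpha(y\wedge K)\,dy\Big\}.
\end{equation}
We have $Tg_K=Tg$ on $[0,K-1]$. Beyond $K-1$, log-concavity bounds $(\log Tg_K)'$ by $\kappa-\alpha(K-1)$. By~\eqref{Alpha} it follows that $Tg_K\le_{lr}e^{(\kappa+\delta)x}g_K$ with $\delta=\frac{s-1}{K-1}$. Iterating from $1\le_{lr}e^{\alpha(K)x}g_K$ yields $a_k\le\alpha(K)+k(\kappa+\delta)$. Now take $K=k+1$ and use~\eqref{AlphaLog}.
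\end{proof}

\section{Variance analysis}\label{SecVar}

For a random variable $X$, let $\Sum X$ denote the sum of $s$ independent copies and $\Max X$ the maximum of $b$ independent copies. Then~\eqref{Rec} reads $X_{n+1}\overset d=\Max\Sum X_n$. We abbreviate
\[
L=\log b,\qquad\ell=\ell_b,\qquad\eps=\eps_b,\qquad K=(\log\ell)^2,
\]
so that $\eps\asymp\ell^{-2}\log K$. From now on $b$ is sufficiently large in terms of $s$. The constants $C$, and those implicit in $O(\cdot)$ and $\asymp$, depend only on $s$.

\subsection{Hazard rates and the dispersive order}

Let $X$ have a log-concave density $f$ and distribution function $F$. We use the following notation:
\begin{align*}
&r_X(t)&&\text{the hazard rate } f(t)/\Pb(X>t),\\
&\text{depth of }t&&\text{the number }-\log\Pb(X>t)=\textstyle\int_{-\infty}^tr_X,\\
&h_X(z)&&\text{the hazard rate at the point of depth }z>0,\\
&I_X(u)&&f(F^{-1}(u)),\text{ which equals }e^{-z}h_X(z)\text{ when }u=1-e^{-z}.
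\end{align*}
Both $r_X$ and $h_X$ are nondecreasing. The function $I_X$ is concave, since its derivative is $(\log f)'\circ F^{-1}$. If $\xi$ is independent of $X$, then
\begin{equation}\label{HazSum}
r_{X+\xi}(t)=\E\big[r_X(t-\xi)\,\big|\,X+\xi>t\big].
\end{equation}

The \textit{dispersive order} $X\preceq Y$ means that any two quantiles of $Y$ are at least as far apart as the corresponding quantiles of $X$. For log-concave laws it is equivalent to $h_X\ge h_Y$. It implies $\Var(X)\le\Var(Y)$, as the quantile coupling shows. Note that $h_{\sigma X+c}=h_X/\sigma$ for $\sigma>0$.

We need the following theorem from~\cite{LT}; see also~\cite[Section 3.B]{SS}. \textit{If $X\preceq Y$, and $W$ is independent of both and has a log-concave density, then $X+W\preceq Y+W$.} Taking $X$ constant gives $W\preceq W+Y$.

\begin{lemma}\label{LemOrder}
Let $X$ and $Y$ have log-concave densities.
\begin{enumerate}[(i)]
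\item $\Sum X$ and $\Max X$ have log-concave densities. If $X\preceq Y$, then $\Sum X\preceq\Sum Y$ and $\Max X\preceq\Max Y$.
\item For all $z>0$,
\[
(1-e^{-z})\,h_X(L+z-1)\le h_{\Max X}(z)\le h_X(L+z).
\]
\item $\sd(X)\asymp1/h_X(\log2)$, and for all $z>0$,
\[
(1-e^{-z})\,h_X(\log2)\le h_X(z)\le e^z\,h_X(\log2).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The density of $\Sum X$ is log-concave by Pr\'ekopa's theorem, and so is the density $bF^{b-1}f$ of $\Max X$. To compare the sums, replace one summand at a time and apply the theorem just quoted. For the maxima, note that $\Max X$ has quantile function $F^{-1}(u^{1/b})$.

\medskip
\noindent(ii) Put $u=1-e^{-z}$ and $v=u^{1/b}$. Then
\[
h_{\Max X}(z)=\frac{bv^{b-1}(1-v)}{1-v^b}\,h_X(z'),\qquad z':=-\log(1-v).
\]
We have $bv^{b-1}(1-v)\le1-v^b\le b(1-v)$. Thus the fraction lies in $[u,1]$, and $L+z+\log u\le z'\le L+z$. This proves the upper bound, and the lower bound when $u\ge1/e$.

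At $u=1/e$ we have $z'\ge L$, and therefore $I_{\Max X}(1/e)=e^{-1}b(e^{1/b}-1)h_X(z')\ge e^{-1}h_X(L)$. For $u<1/e$, concavity now gives $h_{\Max X}(z)\ge I_{\Max X}(u)\ge u\,h_X(L)$. This suffices because $z<1$.

\medskip
\noindent(iii) Since $I_X$ is concave and $2I_X(\frac12)=h_X(\log2)$,
\[
\min(u,1-u)\,h_X(\log2)\le I_X(u)\le h_X(\log2).
\]
This implies the displayed bounds. It also places $h_X(\log2)X$ between a standard uniform variable and a standard two-sided exponential variable in the dispersive order, which gives the claim about $\sd(X)$.
\end{proof}

\subsection{The trial distributions}

With $\alpha$ as in Lemma~\ref{LemEigen}, define
\[
\varphi(z):=1+\frac1\ell\,\alpha\Big(\frac{z_+}\ell\wedge K\Big),\qquad z\in\mathbb R .
\]
By~\eqref{Alpha} and~\eqref{AlphaLog},
\begin{equation}\label{Phi}
1\le\varphi\le1+\frac{C\log K}\ell,\qquad0\le\varphi'(z)\le\frac C{\ell(\ell+|z|)}.
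\end{equation}
We will use two consequences:
\begin{align}
\varphi(y)&=\varphi(z)+O(\eps)\qquad\text{if }z\ge0\text{ and }y=z+O\Big(1+\frac{z\log K}\ell\Big),\label{PhiShift}\\
\varphi(z)-\frac\kappa\ell&=\varphi(z)\exp\Big\{-\frac\kappa\ell+O(\eps)\Big\}.\label{PhiMult}
\end{align}

Let $Y$ have density proportional to $\exp\{-\int_0^t\varphi\}=e^{-t}g_K(t/\ell)$ on $t>0$, with $g_K$ as in~\eqref{GK}. We modify $Y$ in two ways.
\begin{itemize}
\item $Y^-$ is $Y$ conditioned to lie below its point of depth $(K-2)\ell$.
\item $Y^+=Y+\xi$, where $\xi$ is independent of $Y$ and has density $f_\xi=2\Phi(1-\Phi)^2$. Here $\Phi(t)=(1+e^{-t})^{-1}$ is the logistic distribution function.
\end{itemize}
All of these laws are log-concave. The density $f_\xi$ increases on $(-\infty,-\log2]$, and $\E[e^{\theta\xi}]<\infty$ for $-1<\theta<2$. Since $f_\xi=\Phi'+\Phi''$, the sum of $\xi$ and an independent standard exponential variable has distribution function $\Phi$.

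The next lemma says that, after a shift of depth by $L$, summation lowers the hazard rates of the trial laws by $\kappa/\ell$.

\begin{lemma}\label{LemTrial}
The following estimates hold.
\begin{enumerate}[(i)]
\item $h_Y(z)=\varphi(z)+O(\eps)$ for $z>0$.
\item $h_{\Sum Y^-}(L+z)\le\varphi(z)-\kappa/\ell+C\eps$ for $0<z\le(K-1)\ell$.
\item $h_{Y^+}(z)\le(1-e^{-z})(\varphi(z)+C\eps)$ for $z>0$.
\item $h_{\Sum Y^+}(L+z-1)\ge\varphi(z)-\kappa/\ell-C\eps$ for $z>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with an observation. Suppose that a log-concave density $f$ satisfies
\begin{equation}\label{Local}
\frac{f(t+v)}{f(t)}=\exp\Big\{-\theta v+O\Big(\frac{1+v^2}{\ell^2}\Big)\Big\},\qquad0\le v\le\ell,
\end{equation}
for some $\theta\in[\frac12,2]$. By log-concavity the ratio is at most $e^{-v/4}$ for $v>\ell$. Integrating over $v>0$ shows that the hazard rate at $t$ is $\theta+O(\ell^{-2})$.

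\medskip
\noindent(i) By~\eqref{Phi}, the density of $Y$ satisfies~\eqref{Local} with $\theta=\varphi(t)$. Its logarithmic derivative is $-\varphi$, so for $t>0$
\begin{equation}\label{HazY}
r_Y(t)=\varphi(t)+O(\ell^{-2}),\qquad1\le r_Y(t)\le\sup\varphi .
\end{equation}
The point of depth $z$ is therefore $z+O(z\log K/\ell)$, and~\eqref{PhiShift} applies. We also see that $Y^-$ is cut off at a point $k\ell$ with $K-3\le k\le K-2$.

\medskip
\noindent(ii) Let $S$ be either $\Sum Y$ or $\Sum Y^-$, and let $G$ be $g_K$ or $g\mathbf 1_{[0,k]}$, respectively. The density of $S$ is
\begin{equation}\label{DensS}
f_S(t)=N\ell^{s-1}e^{-t}G^{*s}(t/\ell),\qquad N\asymp1 .
\end{equation}
We first replace $G$ by $g$. These functions agree on $[0,k]$, are bounded by $1$, and are bounded by $g(k)$ beyond $k$. Hence
\[
|G^{*s}(x)-g^{*s}(x)|\le x^{s-1}g(k)\mathbf 1_{x>k}.
\]
On the other hand, for $k<x\le K+2$, equation~\eqref{Eigen} gives
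\[
g^{*s}(x)\ge\Lambda e^{\kappa(K-4)}g(K+1)\ge\Lambda e^{\kappa(K-4)-4\alpha(K+1)}g(k).
\]
By~\eqref{AlphaLog} the relative error is at most $K^Ce^{-\kappa K}$. Since $\kappa>0$ and $K=(\log\ell)^2$, we conclude that
\begin{equation}\label{Replace}
G^{*s}(x)=g^{*s}(x)\big(1+O(\ell^{-2})\big),\qquad0<x\le K+2 .
\end{equation}

Let $-\ell/2\le y\le K\ell$. By~\eqref{DensS}, \eqref{Replace} and the bound on $B''$, the density $f_S$ satisfies~\eqref{Local} at $t=\ell+y$ with $\theta=1+B'(1+y/\ell)/\ell$. Using~\eqref{BAlpha}, and writing $y_-=\max(-y,0)$, we get
\begin{equation}\label{HazS}
r_S(\ell+y)=\varphi(y)-\frac\kappa\ell+O\Big(\frac{1+y_-}{\ell^2}\Big).
\end{equation}
In particular,
\[
\Pb(S>\ell)=\frac{f_S(\ell)}{r_S(\ell)}\asymp\ell^{s-1}e^{-\ell}\asymp\frac1b,
\]
where the last step is the reason for our choice of $\ell$. Integrating~\eqref{HazS} gives
\begin{equation}\label{Depth}
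-\log\Pb(S>\ell+y)=L+y+O\Big(1+\frac{|y|\log K}\ell\Big).
\end{equation}
So for $0<z\le(K-1)\ell$, the point of depth $L+z$ is $\ell+y$ with $y=z+O(1+z\log K/\ell)$ and $-C\le y\le K\ell$. The claim follows from~\eqref{HazS} and~\eqref{PhiShift}.

\medskip
\noindent(iii) Let $t$ have depth $z$ for $Y^+$. By~\eqref{HazSum},
\begin{equation}\label{TwoFactors}
r_{Y^+}(t)=\Pb(\xi<t\mid Y^+>t)\;\E\big[r_Y(t-\xi)\,\big|\,\xi<t<Y^+\big].
\end{equation}
Since $r_Y\ge1$, the variable $Y$ is stochastically smaller than a standard exponential variable. Thus $e^{-z}=\Pb(Y^+>t)\le1-\Phi(t)$, and in particular $t\le z$. As $\Pb(\xi\ge t)=(1-\Phi(t))^2$, the first factor in~\eqref{TwoFactors} equals
\[
1-\frac{(1-\Phi(t))^2}{\Pb(Y^+>t)}\le\Phi(t)\le1-e^{-z}.
\]
In the second factor, $v=t-\xi$ has conditional density proportional to $\Pb(Y>v)f_\xi(t-v)$ on $v>0$. For $v>t_++1$ the logarithmic derivative of this density is at most $-1$. Hence the conditional mean of $(v-t_+)_+$ is at most $2$. By~\eqref{HazY} and~\eqref{Phi}, the second factor is at most $\varphi(t)+C\ell^{-2}\le\varphi(z)+C\eps$.

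\medskip
\noindent(iv) Write $\Sum Y^+=S+\Xi$ with independent $S=\Sum Y$ and $\Xi=\Sum\xi$. By~\eqref{HazSum} and~\eqref{HazY} we have $r_S\le\sup\varphi\le\frac32$. As $r_S$ is also nondecreasing, \eqref{Depth} extends to all $y\ge-\ell/2$. Moreover,
\begin{equation}\label{Global}
r_S(\ell+y)\ge\varphi(y)-\frac\kappa\ell-\frac{C(1+y_-)^2}{\ell^2}\qquad\text{for all }y\in\mathbb R .
\end{equation}
For $-\ell/2\le y\le K\ell$ this follows from~\eqref{HazS}. For larger $y$ it follows because $\varphi$ is constant there. For smaller $y$ the right side is negative once $C\ge4$.

The bound $r_S\le\frac32$ implies, for all real $t$ and $x$, that
\[
\mathbf 1_{x\ge0}\le\frac{\Pb(S>t-x)}{\Pb(S>t)}\le e^{3x_+/2}.
\]
Since $\E[(1+\Xi^2)e^{3\Xi_+/2}]<\infty$, it follows that, uniformly in $t$,
\[
\Pb(S+\Xi>t)\asymp\Pb(S>t),\qquad\E[\Xi^2\mid S+\Xi>t]\le C .
\]
The first relation shows that~\eqref{Depth} holds for $S+\Xi$. The second, with~\eqref{HazSum} and $\varphi'\le C\ell^{-2}$, shows that~\eqref{Global} holds for $S+\Xi$ with a larger constant. The point of depth $L+z-1$ is therefore $\ell+y$ with $y=z+O(1+z\log K/\ell)$ and $y\ge-C$. We conclude by~\eqref{PhiShift}.
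\end{proof}

\subsection{Variance growth}

We now transfer Lemma~\ref{LemTrial} to arbitrary log-concave laws, in a form suited to induction. For $\sigma>0$ consider the conditions
\begin{align*}
\mathbf U(\sigma):\quad&h_X(z)\ge(1-e^{-z})\varphi(z)/\sigma&&\text{for all }z>0,\\
\mathbf L(\sigma):\quad&h_X(z)\le\varphi(z)/\sigma&&\text{for }0<z\le(K-2)\ell .
\end{align*}
Lemma~\ref{LemOrder}(iii) shows that $\mathbf U(\sigma)$ implies $\sd(X)\le C\sigma$, and that $\mathbf L(\sigma)$ implies $\sd(X)\ge\sigma/C$. It also shows that every log-concave $X$ satisfies
\begin{equation}\label{Start}
\mathbf U\big(C\sd(X)\big)\qquad\text{and}\qquad\mathbf L\big(C^{-1}e^{-K\ell}\sd(X)\big).
\end{equation}

\begin{lemma}\label{LemStep}
There is a constant $C$ such that the following holds for every $X$ with a log-concave density, where $\lambda_\pm:=\exp\{\kappa/\ell\pm C\eps\}$.
\begin{enumerate}[(i)]
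\item If $X$ satisfies $\mathbf U(\sigma)$, then $\Max\Sum X$ satisfies $\mathbf U(\lambda_+\sigma)$.
\item If $X$ satisfies $\mathbf L(\sigma)$, then
\[
h_{\Max\Sum X}(z)\le h_{\Sum X}(L+z)\le\frac{\varphi(z)}{\lambda_-\sigma},\qquad0<z\le(K-1)\ell .
\]
In particular, $\Max\Sum X$ satisfies $\mathbf L(\lambda_-\sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Lemma~\ref{LemTrial}(iii), $X\preceq\sigma'Y^+$ with $\sigma'=\sigma e^{C\eps}$. Hence $\Sum X\preceq\sigma'\Sum Y^+$, and Lemma~\ref{LemOrder}(ii) gives
\[
h_{\Max\Sum X}(z)\ge\frac{1-e^{-z}}{\sigma'}\,h_{\Sum Y^+}(L+z-1).
\]
Now apply Lemma~\ref{LemTrial}(iv) and~\eqref{PhiMult}.

\medskip
\noindent(ii) Put $u_*=1-e^{-(K-2)\ell}$. By Lemma~\ref{LemTrial}(i), $I_X\le I_Y/\sigma'$ on $(0,u_*]$ with $\sigma'=\sigma e^{-C\eps}$. The function $I_X$ is concave, and $I_Y$ decreases because the density of $Y$ does. So for all $u\in(0,1)$,
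\[
I_X(u)\le\frac{I_X(u\wedge u_*)}{u_*}\le\frac{I_Y(u\wedge u_*)}{\sigma'u_*}\le\frac{I_Y(uu_*)}{\sigma'u_*}=\frac{I_{Y^-}(u)}{\sigma'} .
\]
Thus $\sigma'Y^-\preceq X$, and hence $\sigma'\Sum Y^-\preceq\Sum X$. The claim follows from Lemma~\ref{LemTrial}(ii), Lemma~\ref{LemOrder}(ii) and~\eqref{PhiMult}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmMain}]
By~\eqref{Start}, $X_0$ satisfies $\mathbf U(\sigma_+)$ and $\mathbf L(\sigma_-)$ for some $\sigma_\pm>0$. Applying Lemma~\ref{LemStep} $n$ times gives
\[
C^{-1}\sigma_-\lambda_-^n\le\sd(X_n)\le C\sigma_+\lambda_+^n,
\]
which proves~\eqref{Main}. Expanding $1/\ell_b$ gives~\eqref{Expansion}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmBorder}]
Every $X_n$ is log-concave, so by~\eqref{Start} we may start the induction at any fixed generation. The only new issue is that the conditions $\mathbf U$ and $\mathbf L$ change with $k$. Write $\ell(k)$ and $K(k)$ for the parameters belonging to $b_k$.

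First, the hypothesis gives $\ell(k+1)-\ell(k)=O(\sqrt{\ell(k)})$, with a constant depending on the sequence. Hence for large $k$
\[
(K(k+1)-2)\,\ell(k+1)\le(K(k)-1)\,\ell(k).
\]
So the range of depths in Lemma~\ref{LemStep}(ii) covers the range required at the next generation.

Second, regard $\varphi(z)$ as a function of $\ell$, with $K=(\log\ell)^2$. By~\eqref{Alpha} and~\eqref{AlphaLog}, its derivative in $\ell$ is $O(\ell^{-2}\log\log\ell)$, uniformly in $z$. Passing from $\ell(k)$ to $\ell(k+1)$ thus changes $\log\sigma$ in either condition by at most
\[
C\int_{\ell(k)}^{\ell(k+1)}\frac{\log\log x}{x^2}\,dx .
\]
These errors are summable in $k$, so iterating Lemma~\ref{LemStep} gives the stated formula. The last assertion follows because $\kappa_s>0$, $\ell_b\sim\log b$ and $\eps_b=o(1/\ell_b)$.
\end{proof}

\section{Free energy fluctuations}\label{SecTemp}

Let $\zeta$ be an independent standard Gumbel variable, and define
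\[
V_n:=\log Z_n+\zeta,\qquad U_n:=\sum_{j=1}^s\log Z_n^{(j)}+\zeta .
\]
Then $\Var(V_n)=\Var(\log Z_n)+\pi^2/6$. The distribution function $\Pb(V_n\le t)=\E[\exp\{-e^{-t}Z_n\}]$ is the generating function used by Derrida and Spohn~\cite{DS} on the tree.

\begin{lemma}\label{LemGumbel}
The variables $V_n$ and $U_n$ have log-concave densities. If $\Delta$ is an independent sum of $s-1$ standard Gumbel variables, then
\[
V_{n+1}+\log b\overset d=\Max U_n,\qquad\Sum V_n\overset d=U_n+\Delta .
\]
\end{lemma}

\begin{proof}
The first identity follows from~\eqref{Rec} and the formula for the distribution function. The second is immediate. The density of $V_n$ is
\[
\frac1{|\Gamma_n|}\sum_{p\in\Gamma_n}\E\Big[\exp\big\{\beta H(p)-t-e^{-t}Z_n\big\}\Big].
\]
The automorphisms of $D_n$ that permute branches act transitively on paths, so all terms of this sum are equal. The exponent is concave in $(t,\omega)$, because $e^{-t}Z_n$ is a sum of exponentials of affine functions. Pr\'ekopa's theorem shows that the density is log-concave. The same argument, applied to $s$ copies of $D_n$ in series, covers $U_n$.
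\end{proof}

\begin{proof}[Proof of part (i) of Theorem~\ref{ThmTemp}]
Since $U_n$ is log-concave, $U_n\preceq U_n+\Delta$, and so $V_{n+1}\preceq\Max\Sum V_n$. By Lemma~\ref{LemStep}(i), $\sd(V_n)$ is at most a constant multiple of $\lambda_+^n$, for every $\beta$.

For the lower bound we show that $\Delta$ is negligible once the fluctuations are large. Choose $M=M(b,s)$ with $\Pb(|\Delta|>M)\le\eps e^{-L-K\ell}$, and suppose that $V_n$ satisfies $\mathbf L(\sigma)$ with $\sigma\ge8M$. Put $S=U_n+\Delta$. Fix $0<z\le(K-2)\ell$, and let $t$ be the point of depth $L+z+1$ for $S$. By Lemma~\ref{LemStep}(ii),
\begin{equation}\label{Small}
r_S(t)\le\frac{\varphi(z+1)}{\lambda_-\sigma}\le\frac1{4M}.
\end{equation}
As $r_S$ is nondecreasing,
\[
(1-\eps)\,\Pb(U_n>t-M)\le\Pb(S>t-2M)\le e^{1/2}e^{-L-z-1}.
\]
Thus $t-M$ has depth at least $L+z$ for $U_n$. By~\eqref{HazSum}, the choice of $M$, and Lemma~\ref{LemOrder}(ii),
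\[
r_S(t)\ge r_{U_n}(t-M)\,\Pb(\Delta\le M\mid S>t)\ge(1-\eps)\,h_{U_n}(L+z)\ge(1-\eps)\,h_{V_{n+1}}(z).
\]
Together with~\eqref{Small} and~\eqref{PhiShift}, this shows that $V_{n+1}$ satisfies $\mathbf L(\sigma e^{\kappa/\ell-C\eps})$. For $b\ge b_*$ the new parameter exceeds $\sigma$, so the step can be repeated indefinitely.

By~\eqref{Start}, the induction starts as soon as $\sd(V_n)$ exceeds a threshold that depends only on $b$ and $s$. This happens for some $n$ if the variance is unbounded. It happens at $n=0$ if $\beta$ is large, since $\log Z_0=\beta\omega$.
\end{proof}

\begin{proof}[Proof of part (ii) of Theorem~\ref{ThmTemp}]
Suppose that $\Var(\log Z_n)$ is bounded. We show that $p(\beta)\ge\beta^2/2$. Let $\pi(a)$ be the Gibbs probability that the polymer uses the edge $a$, and define the overlap
\[
O_n:=s^{-n}\sum_a\pi(a)^2 .
\]

We first prove that $\E[O_n]\to0$. Call a copy of $D_k$ \textit{lopsided} if one of its branches carries more than a fraction $1-\eta$ of its partition function. By Chebyshev's inequality, the probability of this event has an upper bound $q$ that is independent of $k$ and tends to zero with $\eta$.

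The copies of $D_k$ in $D_n$ are independent and form the edges of $D_{n-k}$. That graph has at most $b^N$ paths, each of length $N=s^{n-k}$. If $J$ is the largest number of lopsided copies on such a path, then $\E[q^{-J}]\le(2b)^N$. By Jensen's inequality, $\E[J]\le\delta N$ with $\delta=\log(2b)/\log(1/q)$.

Sample a path from the Gibbs measure and then a uniform edge $a$ on it, so that $\E[O_n]=\E[\pi(a)]$. Among the $n$ nested diamonds containing $a$, the expected number of lopsided ones is at most $\delta n$. The probability $\pi(a)$ is the product, over these diamonds, of the fraction carried by the branch containing $a$. By Markov's inequality,
\[
\E[O_n]\le2\delta+(1-\eta)^{n/2}.
\]
Letting $n\to\infty$ and then $\eta\to0$ gives $\E[O_n]\to0$.

Now fix a path $p$, and let $Q$ be the Gaussian law under which the weights on $p$ have mean $\beta$ and the others are unchanged. Put $W_n=Z_n/\E[Z_n]$ and
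\[
d\mu:=W_n^{-1}\,dQ=e^{\beta H(p)}Z_n^{-1}\,d\Pb .
\]
Averaging over $p$ shows that $\mu$ and $\Pb$ give the same integral to every function of the weights that is invariant under permutations of branches. In particular, $\mu$ is a probability measure. The Gaussian logarithmic Sobolev inequality~\cite{Gross} states that $\int\log\frac{d\mu}{dQ}\,d\mu\le\frac12\int|\nabla\log\frac{d\mu}{dQ}|^2d\mu$. Here it reads
\[
-\E[\log W_n]\le\frac12\E\big[|\nabla\log W_n|^2\big]=\frac{\beta^2}2\,s^n\,\E[O_n].
\]
Dividing by $s^n$ and letting $n\to\infty$ gives $\beta^2/2-p(\beta)\le0$. So the variance is unbounded whenever $p(\beta)<\beta^2/2$, and part (i) applies.
\end{proof}

\end{document}
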